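\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{myclaim}{Claim}
\newcommand{\F}{{\mathcal F}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\bigO}{{\mathcal O}}
\DeclareMathOperator{\merge}{merge}

\begin{document}
\title{All eccentricities in (hyperbolic) Helly graphs\\ by growing and merging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a Helly graph, balls that meet pairwise always share a vertex. Dragan, Ducoffe and Guarnera proved that all eccentricities of a Helly graph with $n$ vertices and $m$ edges can be computed deterministically in $\bigO(m\sqrt n)$ time. We give a short proof of their theorem from first principles. Starting from the singletons, the algorithm repeatedly replaces every set by its closed neighborhood and replaces overlapping sets by their intersection. A counting argument shows that at most $\sqrt n$ sets are left after $12\sqrt n$ rounds, and one breadth-first search from each of them yields all eccentricities. The proof needs no hyperbolicity, local search, gates or structure theory of the center. Run inside a shrinking ball, the same procedure computes all eccentricities of a Helly graph of hyperbolicity $\delta$ in $\bigO((\delta+1)m)$ time, without knowing $\delta$. This strengthens the second main theorem of the same authors, whose bound is quadratic in $\delta$.
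\end{abstract}

\section{Introduction}

The eccentricity $e(v)$ of a vertex $v$ in a graph $G=(V,E)$ is the largest distance from $v$ to a vertex of $G$. The minimum and the maximum of this function are the radius and the diameter. With $n$ vertices and $m$ edges, $n$ breadth-first searches (BFS) give all eccentricities in $\bigO(nm)$ time. Standard conjectures of fine-grained complexity rule out a truly subquadratic algorithm for sparse graphs, already for the diameter~\cite{RV13} or the radius~\cite{AVW16}. One therefore looks for graph classes whose geometry allows something faster.

A graph is \emph{Helly} if any collection of balls, every two of which meet, has a vertex common to all its members. Trees, interval graphs and dually chordal graphs are examples, and any graph is an isometric subgraph of a Helly graph; see the survey~\cite{BC08}. For this class, Ducoffe and Dragan~\cite{DD21} showed how to list the vertices of eccentricity at most $k$ in $\bigO(km)$ time, and they obtained randomized $\tilde\bigO(m\sqrt n)$-time algorithms for the radius and the diameter. Ducoffe~\cite{Duc23} found a central vertex within the same bound by local search, a method later carried over to related classes in~\cite{CCDDV25}. Dragan, Ducoffe and Guarnera~\cite{DDG21} then computed all eccentricities deterministically in $\bigO(m\sqrt n)$ time. For Helly graphs of hyperbolicity $\delta$, they also obtained the bound $\bigO(\delta^2m\log\delta)$, which drops to $\bigO(\delta^2m)$ when $\delta$ is known up to a constant factor.

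The $\bigO(m\sqrt n)$ bound is proved in~\cite{DDG21} in several stages. A theorem on isometric subgraphs from~\cite{DG19} is used to bound the hyperbolicity, and then the diameter of the center, by $\bigO(\sqrt n)$. A central vertex is found by combining an approximation algorithm for hyperbolic graphs with the descent step of~\cite{Duc23}. If the radius is small, the $\bigO(km)$ algorithm of~\cite{DD21} finishes the computation. Otherwise, the center is extracted with the help of ``distant gates'' in a small BFS layer. We know of no other proof of this theorem.

\paragraph*{\bf Our Contribution.}
We show that just one of these ingredients suffices, namely the procedure behind the $\bigO(km)$ algorithm. The whole algorithm is as follows.
\begin{enumerate}
\item Start with the family $\F$ of the $n$ singletons.
\item While $|\F|>\sqrt n$, perform a \emph{round}: replace each set of $\F$ by its closed neighborhood, and then, as long as two of the sets meet, replace them by their intersection.
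\item If $T$ rounds were performed, output $e(v)=T+\max_{Z\in\F}d(v,Z)$ for every $v\in V$.
\end{enumerate}
The rounds are those of Ducoffe and Dragan~\cite[Theorem~2 of the arXiv version]{DD21}, with a simpler rule for choosing the sets to intersect. In~\cite{DD21}, an answer is read off only when a single set is left, which takes as many rounds as the radius. We add two observations. First, the family can be used long before that point, because it determines all eccentricities at the price of one BFS per set. Second, it becomes small quickly: a set that is not merged keeps growing, and there is little room for large disjoint sets. Together they give the $\bigO(m\sqrt n)$ bound (Theorem~\ref{th:main}). The idea of merging until about $\sqrt n$ pieces remain is familiar from distributed algorithms for minimum spanning trees~\cite{KP98}.

The same rounds also give the parameterized result, in a stronger form. If all sets are confined to a ball that shrinks by one in each round, then every vertex takes part in only $\bigO(\delta+1)$ rounds. So all eccentricities are obtained in $\bigO((\delta+1)m)$ time, with $\delta$ unknown (Theorem~\ref{th:hyp}). In~\cite{DDG21}, this running time was reached only for the radius and one central vertex.

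No result from the literature is used without proof; citations serve only to give credit. The structural theorems of~\cite{DDG21} are not needed here, and we do not reprove them.

\paragraph*{\bf Notations.}
Graphs are finite, undirected, unweighted and connected, and they are given by adjacency lists. We assume $n\ge2$, so that $n=\bigO(m)$. We write $d(u,v)$ for the distance between $u$ and $v$. For a nonempty set $S\subseteq V$ and an integer $k\ge0$, let $d(v,S)=\min_{s\in S}d(v,s)$, $N^k[S]=\{v\in V: d(v,S)\le k\}$ and $N[S]=N^1[S]$. One BFS started from all of $S$ computes $d(v,S)$ for every $v$ in $\bigO(m)$ time. The \emph{balls} are the sets $N^k[v]=N^k[\{v\}]$. The radius and the diameter are denoted by $rad(G)$ and $diam(G)$, and the \emph{center} is $C(G)=\{v\in V: e(v)=rad(G)\}$. For a nonempty family $\F$ of nonempty vertex sets, we put
$$e_{\F}(v)=\max_{Z\in\F}d(v,Z).$$

\section{Intersections of balls in Helly graphs}

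Call a vertex set \emph{admissible} if it is a nonempty intersection of balls. The next lemma is the only place where the Helly property is invoked. Part~(a) is the graph version of a lemma of Sine on hyperconvex spaces~\cite{Sin89}; special cases appear in~\cite{DD21,DDG21}.

\begin{lemma}\label{lem:helly}
Let $G$ be a Helly graph.
\begin{itemize}
\item[(a)] If $Z=\bigcap_{i}N^{r_i}[v_i]$ is nonempty, then $N^k[Z]=\bigcap_{i}N^{r_i+k}[v_i]$ for every $k\ge0$. In particular, $N[Z]$ is admissible.
\item[(b)] If admissible sets $Z_1,\dots,Z_q$ have a nonempty intersection $Z$, then $Z$ is admissible and $d(v,Z)=\max_j d(v,Z_j)$ for every $v\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The inclusion $\subseteq$ is the triangle inequality. Conversely, suppose that $d(v,v_i)\le r_i+k$ for all $i$. Then $N^k[v]$ meets each ball $N^{r_i}[v_i]$, and these balls meet each other because $Z\ne\emptyset$. By the Helly property, $N^k[v]$ meets $Z$.

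(b) Write each $Z_j$ as an intersection of balls, so that $Z$ is the intersection of all the balls used. Applying (a) to $Z$ and to each $Z_j$ gives $N^k[Z]=\bigcap_jN^k[Z_j]$ for every $k\ge0$, which is the stated formula.
\qed\end{proof}

By (b), overlapping admissible sets can be replaced by their intersection without changing $e_{\F}$. Doing this exhaustively takes linear time. In the following lemma we use two arrays indexed by $V$. They are initialized once for the whole algorithm and are cleared after each use, at no extra asymptotic cost.

\begin{lemma}\label{lem:merge}
Let $\U=(U_1,\dots,U_p)$ be a list of admissible sets in a Helly graph. In $\bigO(\sum_i|U_i|)$ time, one can partition the list into groups whose intersections are nonempty and pairwise disjoint, and compute the family $\merge(\U)$ of these intersections. Its members are admissible, and $e_{\merge(\U)}=e_{\U}$.
\end{lemma}

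\begin{proof}
We insert $U_1,\dots,U_p$ one at a time into a family of nonempty disjoint sets, which is initially empty. An array records for each vertex the member containing it, if there is one. If $U_i$ meets no member, it becomes a new member and starts a new group. Otherwise, we pick one member $Z$ that it meets, replace $Z$ by $Z\cap U_i$, and add $U_i$ to the group of $Z$. In both cases the members remain nonempty and disjoint.

To insert $U_i$, we scan it and mark its vertices in the second array. If a member $Z$ is found, we scan $Z$ and delete its unmarked vertices. This costs $\bigO(|U_i|)$ plus a constant per deletion. There are no more deletions of vertices than additions, hence at most $\sum_i|U_i|$ in total. The last assertion is Lemma~\ref{lem:helly}(b), applied to each group.
\qed\end{proof}

\section{All eccentricities in $\bigO(m\sqrt n)$ time}\label{sec:main}

Let $G$ be a Helly graph. The families produced by the successive rounds are
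$$\F_0=\{\{v\}:v\in V\},\qquad \F_{t+1}=\merge\bigl(N[Z]:Z\in\F_t\bigr).$$
By Lemmas~\ref{lem:helly}(a) and~\ref{lem:merge}, each $\F_t$ consists of pairwise disjoint admissible sets. Listing the sets $N[Z]$ and merging them takes time
\begin{equation}\label{eq:cost}
\bigO\Bigl(\sum_{Z\in\F_t}\sum_{z\in Z}\deg(z)\Bigr),
\end{equation}
which is $\bigO(m)$ by disjointness. We need two facts about these families: they retain the eccentricities, and their size drops quickly.

\begin{lemma}\label{lem:invariant}
For all $t\ge0$ and $v\in V$, we have $e_{\F_t}(v)=\max\{0,e(v)-t\}$.
\end{lemma}

\begin{proof}
For $t=0$ this is the definition of $e(v)$. We have $d(v,N[Z])=\max\{0,d(v,Z)-1\}$ for every nonempty set $Z$, and merging does not change the largest distance from $v$ to a member. Hence $e_{\F_{t+1}}(v)=\max\{0,e_{\F_t}(v)-1\}$, and the lemma follows by induction.
\qed\end{proof}

\begin{lemma}\label{lem:count}
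If $|\F_t|=p\ge2$ and $k=\lceil 2n/p\rceil$, then $|\F_{t+k}|\le 3p/4$.
\end{lemma}

\begin{proof}
Follow the sets through the $k$ rounds. Every member of $\F_t$ is an ancestor of exactly one member of $\F_{t+k}$. Let $q$ be the number of members of $\F_{t+k}$ with only one ancestor in $\F_t$. A member whose only ancestor is $Z$ was alone in its group in each of these rounds, so it equals $N^k[Z]$. Since $G$ is connected and $k\le n$, it has at least $k$ vertices. The members are disjoint, so $q\le n/k\le p/2$. Every other member has at least two ancestors. Therefore $|\F_{t+k}|\le q+(p-q)/2\le 3p/4$.
\qed\end{proof}

These two lemmas give the main theorem of~\cite{DDG21}.

\begin{theorem}\label{th:main}
There is a deterministic algorithm that, given a Helly graph with $n$ vertices and $m$ edges, outputs the eccentricities of all its vertices in $\bigO(m\sqrt n)$ time.
\end{theorem}

\begin{proof}
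We perform rounds until the first index $T$ with $|\F_T|\le\sqrt n$. To bound $T$, group the rounds into phases, where a phase that starts with $p>\sqrt n$ sets lasts $\lceil 2n/p\rceil\le 3n/p$ rounds (the last one may be cut short). By Lemma~\ref{lem:count}, the value of $p$ drops by a factor of at least $4/3$ from one phase to the next. Summing from the last phase backwards,
$$T\le 3\sqrt n\,\sum_{j\ge0}(3/4)^j=12\sqrt n .$$
So the rounds take $\bigO(m\sqrt n)$ time. Next, one BFS from each of the at most $\sqrt n$ members of $\F_T$ gives $e_{\F_T}(v)$ for all $v$, again in $\bigO(m\sqrt n)$ time.

Finally, let $v\in V$. We have $T\ge1$ because $n>\sqrt n$. The family $\F_{T-1}$ contains at least two disjoint sets, so $v$ lies outside one of them and $e_{\F_{T-1}}(v)>0$. By Lemma~\ref{lem:invariant} for $t=T-1$, this means that $e(v)\ge T$. The same lemma for $t=T$ now gives $e(v)=T+e_{\F_T}(v)$.
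\qed\end{proof}

\section{All eccentricities in Helly graphs of small hyperbolicity}

The \emph{hyperbolicity} of $G$ is the least $\delta\ge0$ such that all vertices $a,b,x,y$ satisfy
\begin{equation}\label{eq:four}
d(a,b)+d(x,y)\le\max\{d(a,x)+d(b,y),\ d(a,y)+d(b,x)\}+2\delta .
\end{equation}
The following result implies both parameterized bounds of~\cite{DDG21} quoted in the introduction.

\begin{theorem}\label{th:hyp}
There is a deterministic algorithm that, given a Helly graph with $m$ edges, outputs the eccentricities of all its vertices in $\bigO((\delta+1)m)$ time, where $\delta$ is the hyperbolicity of the graph. The value of $\delta$ is not part of the input.
\end{theorem}

We first enclose the center in a small ball. The method is the double sweep analyzed by Chepoi, Dragan, Estellon, Habib and Vax\`es~\cite{CDEHV08}. We include a proof because we need a radius that can be computed without knowing $\delta$.

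\begin{lemma}\label{lem:locate}
In any graph $G$ of hyperbolicity $\delta$, one can find in $\bigO(m)$ time, without knowing $\delta$, a vertex $c$ and an integer $k\le6\delta+1$ such that $C(G)\subseteq N^k[c]$.
\end{lemma}

\begin{proof}
Take any vertex $u$, a vertex $x$ farthest from $u$, and a vertex $y$ farthest from $x$. Put $D=d(x,y)$. Let $c$ be a middle vertex of a shortest path from $x$ to $y$, so that $d(c,x),d(c,y)\le\lceil D/2\rceil$. Set
$$R=e(c),\qquad W=N^R[x]\cap N^R[y],\qquad k=\max_{w\in W}d(c,w).$$
Five BFS suffice to compute all of this. Since $rad(G)\le R$, we have $C(G)\subseteq W\subseteq N^k[c]$.

It remains to bound $k$. For any vertices $a,b$, inequality~\eqref{eq:four} for $a,b,u,x$ gives $d(a,b)+d(u,x)\le e(u)+e(x)+2\delta$. As $e(u)=d(u,x)$ and $e(x)=D$, we get $diam(G)\le D+2\delta$. For any vertex $v$, inequality~\eqref{eq:four} for $v,c,x,y$ gives
$$d(v,c)\le\max\{d(v,x),d(v,y)\}-\lfloor D/2\rfloor+2\delta .$$
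Taking $v$ farthest from $c$, we obtain $R\le diam(G)-\lfloor D/2\rfloor+2\delta\le\lceil D/2\rceil+4\delta$. Taking $v\in W$, we obtain $k\le R-\lfloor D/2\rfloor+2\delta\le6\delta+1$.
\qed\end{proof}

The eccentricities inside this ball are supplied by the next lemma, which is proved in Subsection~\ref{sec:local}.

\begin{lemma}\label{lem:local}
Given a Helly graph, a vertex $c$ and an integer $k\ge0$, one can compute $e(v)$ for all $v\in N^k[c]$ in $\bigO((k+1)m)$ time.
\end{lemma}

\begin{proof}[of Theorem~\ref{th:hyp}, assuming Lemma~\ref{lem:local}]
Lemmas~\ref{lem:locate} and~\ref{lem:local} give, in $\bigO((\delta+1)m)$ time, the eccentricities of all vertices of a ball containing $C(G)$. The smallest of them is $r=rad(G)$, and the vertices attaining it form $C(G)$. Since $C(G)=\bigcap_{a\in V}N^r[a]$, Lemma~\ref{lem:helly}(a) shows that $N^j[C(G)]=\{v\in V:e(v)\le r+j\}$ for all $j\ge0$. This is Dragan's formula $e(v)=r+d(v,C(G))$~\cite{Dra89}, so one BFS from $C(G)$ completes the computation.
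\qed\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:local}

We run the rounds of Section~\ref{sec:main} starting only from the vertices far from $c$, and we push the sets towards $c$. Both ideas come from~\cite[Section~4.1]{DDG21}, where $c$ is central and each starting layer is treated separately, in two phases. Here $c$ is arbitrary and a single pass treats all layers.

Run a BFS from $c$, and let
$$R=e(c),\qquad A=\{a\in V:d(c,a)\ge R-2k\},\qquad B_t=N^{R+2k-t}[c]\quad(0\le t\le R+k).$$
Every $B_t$ contains $N^k[c]$, and membership in $B_t$ can be tested in constant time. We now define the families by
$$\F_0=\{\{a\}:a\in A\},\qquad \F_{t+1}=\merge\bigl(N[Z]\cap B_{t+1}:Z\in\F_t\bigr)\quad(0\le t<R+k).$$

\begin{myclaim}\label{cl:local}
For $0\le t\le R+k$, the family $\F_t$ consists of pairwise disjoint admissible subsets of $N^t[A]\cap B_t$, and $e_{\F_t}(v)=\max\{0,e(v)-t\}$ for every $v\in N^k[c]$.
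\end{myclaim}

\begin{proof}
Fix $v\in N^k[c]$. We have $e(v)\ge R-k$, whereas $d(v,a)\le k+d(c,a)<R-k$ for every $a\notin A$. So the vertices farthest from $v$ belong to $A$. Since also $B_0=V$, the claim holds for $t=0$.

Suppose that it holds for some $t<R+k$, and let $Z\in\F_t$. As $Z\subseteq B_t=N[B_{t+1}]$, the admissible sets $N[Z]$ and $B_{t+1}$ meet. Their intersection lies in $N^{t+1}[A]\cap B_{t+1}$. By Lemma~\ref{lem:helly}(b) it is admissible, and because $v\in B_{t+1}$,
$$d(v,N[Z]\cap B_{t+1})=d(v,N[Z])=\max\{0,d(v,Z)-1\}.$$
Lemma~\ref{lem:merge} now gives the claim for $t+1$.
\qed\end{proof}

Every $v\in N^k[c]$ has $e(v)\le R+k$. By Claim~\ref{cl:local}, $e(v)$ is therefore the least $t$ for which $\F_t$ consists of a single set and this set contains $v$. We record these values by scanning the set whenever $|\F_t|=1$.

The time spent on $\F_t$ is again bounded by~\eqref{eq:cost}. If a vertex $z$ belongs to a member of $\F_t$, then $z\in N^t[A]\cap B_t$, and so
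$$R-2k\le d(c,z)+t\le R+2k .$$
For a fixed $z$, this leaves at most $4k+1$ values of $t$, and for each of them $z$ lies in at most one member. The total time is thus $\bigO\bigl((k+1)\sum_{z\in V}\deg(z)\bigr)=\bigO((k+1)m)$. This proves Lemma~\ref{lem:local}, and with it Theorem~\ref{th:hyp}. \qed

\end{document}
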